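\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title[Harper's conjecture for random matrices]{A short proof of Harper's beyond square-root conjecture for random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Verreault and Xu showed that $\E|\tr(\Sym^k U_N)|\to0$ as $\min(N,k)\to\infty$, where $U_N$ is a Haar unitary matrix of size $N$. We give a simpler proof. A partial fraction expansion shows that, for statistics of low degree, weighting Haar measure by $|\tr(\Sym^k U)|^2$ just makes one eigenvalue independent of the others. This eigenvalue is a pole of $\det(I-zU)^{-1}$, and the triangle inequality is enough to detect it. No martingale, Gaussian change of measure or chaos mass is needed.
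\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Harper \cite{HarperRMF} discovered that the sum of a random multiplicative function up to $x$ has first absolute moment $o(\sqrt x)$. He later transferred this to Dirichlet characters \cite{HarperCharacter}. In particular, for primes $r$,
\[
\frac1{r-1}\sum_{\chi\bmod r}\Big|\sum_{n\le x}\mu(n)\chi(n)\Big|=o(\sqrt x)
\qquad\text{as }\min(x,r/x)\to\infty.
\]
His beyond square-root conjecture predicts that the estimate survives when $x$ is as large as any fixed power of $r$. Its counterpart for the characters $n^{it}$ would give cancellation of the M\"obius function in intervals slightly shorter than $\sqrt x$. Wang and Xu \cite{WX} derived the conjecture for Dirichlet characters, with the Liouville function in place of $\mu$, from the Generalized Riemann Hypothesis and the Ratios Conjecture.

If $L$-functions are modelled by characteristic polynomials of unitary matrices, the normalized M\"obius sums become the Taylor coefficients $h_k(U)=\tr(\Sym^kU)$ of
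\begin{equation}\label{eq:coeff}
\det(I-zU)^{-1}=\sum_{k\ge0}h_k(U)z^k,\qquad U\in U(N).
\end{equation}
Each of these has mean square one. The analogue of Harper's conjecture, posed in \cite[Conjecture~1.5]{WX}, is that the mean of $|h_k|$ nevertheless tends to zero when $k\to\infty$ with $k/N$ bounded. Verreault and Xu \cite{VX} recently proved this and removed the condition on $k/N$.

\subsection{Main result}
Throughout, $U_N$ is a Haar distributed element of $U(N)$. The purpose of this note is to give a simpler proof of the full result of \cite{VX}.

\begin{theorem}[Verreault--Xu]\label{thm:main}
We have $\E|\tr(\Sym^kU_N)|\to0$ as $\min(N,k)\to\infty$.
\end{theorem}

The idea is to compare $h_k$ with an average $S=\sum_{\ell\le m}c_\ell|h_\ell|$ of the first few coefficients, where $c_\ell>0$ and $\sum c_\ell\le1$. Since $\E S\le1$, the Cauchy--Schwarz inequality gives
\[
(\E|h_k|)^2\le\E\big[|h_k|^2/S\big].
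\]
So it suffices that $S$ is usually large when Haar measure is weighted by $|h_k|^2$. Lemma~\ref{lem:free} shows that the weight frees one eigenvalue $\omega$ from the repulsion of the others. Lemma~\ref{lem:pole} shows that the resulting factor $(1-\omega z)^{-1}$ in \eqref{eq:coeff} makes $S$ large.

\subsection{Connections with earlier proofs and multiplicative chaos}
When $N\to\infty$ with $k$ fixed, $h_k(U_N)$ converges in law to the $k$th coefficient $A(k)$ of the critical holomorphic multiplicative chaos. The order of $\E|A(k)|$ is $(\log k)^{-1/4}$, by work of Soundararajan and Zaman \cite{SZ}. Najnudel, Paquette and Simm \cite{NPS} studied the same model, together with the exterior powers of $U_N$. For random multiplicative functions, Gorodetsky and Wong \cite{GW} gave a short proof of the $o(\sqrt x)$ bound that relies on known moment estimates for critical chaos. We use none of these results.

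The closest work is \cite{VX}, and we owe it several things: the weight $|h_k|^2$, the limit law \eqref{eq:limit} and its deduction from moments, and the idea of finishing with the zero-one law and Cauchy--Schwarz. The two main steps of that proof are replaced, as follows.
\begin{enumerate}
\item In \cite[Lemmas 3.1 and 3.2]{VX}, the weighted moments are moved to Gaussian space by Schur expansions and Pieri's rule (see also \cite{Gorodetsky}), and are then extracted from a multivariate generating function. Here they are read off from Weyl's integration formula at finite $N$.
\item In \cite[Section 3.2]{VX}, the density of the limit law is identified with the mass of a critical chaos. This mass is shown to degenerate by applying martingale convergence to its reciprocal and Jensen's inequality on short arcs. Here no density is computed. We use the statistic $S$, whose Haar mean is bounded trivially, and bound it from below by evaluating a power series along one radius.
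\end{enumerate}

Proving degeneracy by finding a distinguished point under a size-biased law is a method familiar from Lyons, Pemantle and Peres \cite{LPP}; see Shamov \cite{Shamov} for the related description of Gaussian chaos by random shifts. The computation in Lemma~\ref{lem:free} is akin to the expression of unitary averages as Toeplitz minors by Bump and Diaconis \cite{BD}.

\section{Notation and preliminaries}

\subsection{Symmetric functions}
We regard a symmetric function of $x_1,\ldots,x_N$ as a function of a matrix $U$ with these eigenvalues. Let $p(U)=(\tr U^j)_{j\ge1}$. For a complex sequence $w=(w_j)_{j\ge1}$, define $H_\ell(w)$ by the formal identity
\begin{equation}\label{eq:H}
\sum_{\ell\ge0}H_\ell(w)z^\ell=\exp\Big(\sum_{j\ge1}\frac{w_jz^j}{j}\Big).
\end{equation}
Then $H_0=1$, each $H_\ell$ is a polynomial in $w_1,\ldots,w_\ell$, and $h_\ell(U)=H_\ell(p(U))$ for every $N$. For distinct nonzero $x_i$, expanding $\prod_i(1-x_iz)^{-1}$ in partial fractions gives the classical formula
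\begin{equation}\label{eq:partial}
h_k=\sum_{i=1}^N\frac{x_i^{N-1+k}}{\prod_{j\ne i}(x_i-x_j)}.
\end{equation}

\subsection{Haar averages}
Let $\T$ be the unit circle and let $\omega$ be uniform on $\T$. Let $X(1),X(2),\ldots$ be standard complex Gaussians, so that $\E|X(j)|^2=1$. These variables are independent of each other and of all the matrices. We need two standard facts about unweighted Haar averages.

The first is Weyl's integration formula \cite[Theorem 3.1]{Meckes}. For continuous symmetric $f$,
\begin{equation}\label{eq:weyl}
\E f(U_N)=\frac1{N!}\int_{\T^N}f\,|\Delta|^2\,dx,
\qquad \Delta=\prod_{i<j}(x_i-x_j),
\end{equation}
where $dx$ is the uniform probability measure.

The second is the theorem of Diaconis and Shahshahani \cite{DS} (see also \cite{DE}). If $Q(w)$ is a polynomial in finitely many of the $w_j$ and $\overline{w_j}$, then
\begin{equation}\label{eq:DS}
\E Q(p(U_N))=\E Q\big((\sqrt j\,X(j))_{j\ge1}\big)
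\qquad\text{for all $N$ large enough in terms of $Q$.}
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

\subsection{An exact identity for weighted averages}
Write $U_{N-1}\oplus\omega$ for the block diagonal matrix that adjoins the eigenvalue $\omega$ to $U_{N-1}$.

\begin{lemma}\label{lem:free}
Let $N\ge2$ and $k\ge0$. If $P$ is a symmetric Laurent polynomial in $x_1,\ldots,x_N$ in which every exponent of every variable lies in $[-k,k]$, then
\[
\E\big[|h_k(U_N)|^2P(U_N)\big]=\E P(U_{N-1}\oplus\omega).
\]
In particular, $\E|h_k(U_N)|^2=1$.
\end{lemma}

\begin{proof}
Let $\Delta_i$ be the Vandermonde product of the $N-1$ variables other than $x_i$. By \eqref{eq:partial},
\[
h_k\Delta=\sum_{i=1}^N\psi_i,\qquad \psi_i=\pm\, x_i^{N-1+k}\Delta_i.
\]
The variable $x_i$ has exponent exactly $N-1+k$ in $\psi_i$, and at most $N-2$ in $\psi_j$ for $j\ne i$. So on $\T^N$, every monomial of $\psi_i\overline{\psi_j}P$ with $j\neq i$ contains $x_i$ to a power at least $(N-1+k)-(N-2)-k=1$, and integrates to zero. The $N$ diagonal terms have equal integrals by symmetry. Using \eqref{eq:weyl} for $N$ and then for $N-1$, we obtain
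\[
\E\big[|h_k(U_N)|^2P(U_N)\big]
=\frac{N}{N!}\int_{\T^N}P\,|\Delta_N|^2\,dx
=\E P(U_{N-1}\oplus\omega).\qedhere
\]
\end{proof}

Adjoining $\omega$ adds $\omega^j$ to the trace of the $j$th power, so we set
\[
W=\big(\sqrt j\,X(j)+\omega^j\big)_{j\ge1}.
\]
Let $Q$ be a polynomial in $w_1,\ldots,w_m$ and their conjugates. Then $Q(p(U))$ is a symmetric Laurent polynomial in the eigenvalues, with exponents at most $m\deg Q$ in absolute value whatever the size of $U$. By Lemma~\ref{lem:free} and \eqref{eq:DS}, once $\min(N,k)$ is large enough in terms of $Q$,
\[
\E\big[|h_k(U_N)|^2Q(p(U_N))\big]=\E Q(p(U_{N-1}\oplus\omega))=\E Q(W).
\]
The vector $(W_1,\ldots,W_m)$ is a Gaussian vector plus a bounded one, so it has finite exponential moments. The method of moments \cite[Theorems 29.4, 30.1 and 30.2]{Billingsley} therefore applies, and for every bounded continuous function $f$ of $w_1,\ldots,w_m$,
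\begin{equation}\label{eq:limit}
\E\big[|h_k(U_N)|^2f(p(U_N))\big]\longrightarrow\E f(W)
\qquad\text{as }\min(N,k)\to\infty.
\end{equation}

\subsection{Completion of the proof}
Define radii $r_n$ and weights $c_\ell$ by
\[
r_n=\sqrt{1-e^{-2n^2}}\quad(n\ge1),\qquad
c_\ell=\sum_{n\ge1}2^{-n}(1-r_n)r_n^\ell\quad(\ell\ge0).
\]
The weights are positive, and summing the geometric series gives $\sum_{\ell\ge0}c_\ell=1$.

\begin{lemma}\label{lem:pole}
Almost surely, $\sum_{\ell\ge0}c_\ell|H_\ell(W)|=\infty$.
\end{lemma}

\begin{proof}
For each $r<1$ the sum $\sum_j|X(j)|r^j$ has finite mean. Hence, almost surely, \eqref{eq:H} gives
\[
\sum_{\ell\ge0}H_\ell(W)z^\ell
=\frac1{1-\omega z}\exp\Big(\sum_{j\ge1}\frac{X(j)}{\sqrt j}z^j\Big)
\qquad\text{for all }|z|<1.
\]
Take $z=r_n\overline\omega$ and put $Y(j)=\overline\omega^{\,j}X(j)$. The triangle inequality yields
\begin{equation}\label{eq:pole}
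(1-r_n)\sum_{\ell\ge0}|H_\ell(W)|r_n^\ell\ge e^{G_n},
\qquad G_n=\Re\sum_{j\ge1}\frac{Y(j)}{\sqrt j}r_n^j.
\end{equation}
Consequently $\sum_\ell c_\ell|H_\ell(W)|\ge\sum_n2^{-n}e^{G_n}$. Since $e>2$, the last series diverges on the event
\[
\mathcal E=\Big\{\limsup_{n\to\infty}G_n/n\ge1\Big\}.
\]

By rotation invariance, the $Y(j)$ are independent standard complex Gaussians. So $G_n$ is a centered Gaussian of variance $\frac12\sum_jr_n^{2j}/j=n^2$, and each $G_n/n$ is a standard real Gaussian. Thus
\[
\mathbb P(\mathcal E)\ge\limsup_{n\to\infty}\mathbb P(G_n/n\ge1)=\mathbb P(G_1\ge1)>0.
\]
Each $Y(j)$ contributes at most $|Y(j)|/n$ in absolute value to $G_n/n$, so $\mathcal E$ is a tail event for the sequence $(Y(j))$. By Kolmogorov's zero-one law, $\mathbb P(\mathcal E)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $m\ge1$ and let $S_m(w)=\sum_{\ell=0}^mc_\ell|H_\ell(w)|$. Since $S_m\ge c_0>0$, its reciprocal is a bounded continuous function of $w_1,\ldots,w_m$. For $N\ge2$, Lemma~\ref{lem:free} gives $\E|h_\ell(U_N)|\le1$ for all $\ell$, and hence $\E S_m(p(U_N))\le1$. By Cauchy--Schwarz,
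\[
\big(\E|h_k(U_N)|\big)^2
\le\E S_m(p(U_N))\cdot\E\frac{|h_k(U_N)|^2}{S_m(p(U_N))}
\le\E\frac{|h_k(U_N)|^2}{S_m(p(U_N))}.
\]
Applying \eqref{eq:limit} with $f=1/S_m$, we find
\[
\limsup_{\min(N,k)\to\infty}\big(\E|h_k(U_N)|\big)^2\le\E\frac1{S_m(W)}.
\]
As $m\to\infty$, the right side tends to zero by Lemma~\ref{lem:pole} and bounded convergence.
\end{proof}

\subsection{Where criticality appears}
We close with a comment that is not part of the proof. The critical nature of the problem is visible only in \eqref{eq:pole}. The factor $1-r_n$ is needed to normalize the weights, and the pole at $\overline\omega$ cancels it exactly. What remains is the Gaussian fluctuation $G_n$, which is large only with probability bounded away from one at any given radius. This is why we use a sequence of radii and a zero-one law. Like the proof in \cite{VX}, the argument as written gives no rate of decay.

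\subsection*{AI disclosure}
This note, including its proof, was produced by an AI system.

\end{document}
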